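\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,epigraph}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Ordinary Peierls Contours Suffice for Long-Range Ising Models\\
with Decaying Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Affonso, Bissacot, Endo and Handa proved that the Ising ferromagnet on $\Z^d$,
$d\ge2$, with couplings $J|x-y|^{-\alpha}$, $\alpha>d$, and field
$h^*|x|^{-\delta}$ has a phase transition at low temperature when
$\delta>\min\{\alpha-d,1\}$, and also at equality when $h^*$ is small. Their proof
and its later simplifications rest on multiscale contours. We give a short,
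self-contained proof of the whole theorem using only the contours of the
nearest-neighbor model. A spin flip and Markov's inequality show that the best
constant $M$ in the Peierls bound satisfies $M\le 1+M/2$. No multiscale analysis,
cluster expansion or correlation inequality is needed, and the temperature
threshold is explicit and independent of $\alpha$.

\medskip\noindent
\textbf{Keywords:} long-range Ising model, decaying field, Peierls argument,
contours, phase transition.
\end{abstract}

\section*{Introduction}

\epigraph{Our life is frittered away by detail.}{\textbf{Henry David Thoreau}\\
\textit{Walden}}

The argument of Peierls \cite{Pei}, completed by Griffiths \cite{Gri} and Dobrushin
\cite{Dob}, derives the phase transition of the nearest-neighbor Ising model from
three facts. A spin that disagrees with the boundary condition is surrounded by a
contour. The number of contours of size $n$ around a site is at most exponential in
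$n$. Finally, a given contour has exponentially small probability, because erasing
it lowers the energy.

The first two facts do not involve the Hamiltonian. The third does, and for couplings
$J|x-y|^{-\alpha}$ its usual proof breaks down when $\alpha$ is close to $d$. Ginibre,
Grossmann and Ruelle \cite{GGR} carried it through for $\alpha>d+1$, and Park
\cite{Park} developed a Pirogov--Sinai theory for $\alpha>3d+1$. In zero field,
Griffiths' inequalities give the phase transition for every $\alpha>d$ by comparison
with the nearest-neighbor model. That comparison is lost when a field opposes the
boundary condition.

Decaying fields were studied by Bissacot and Cioletti \cite{BC}. For nearest-neighbor
couplings and the field $h^*|x|^{-\delta}$, Bissacot, Cassandro, Cioletti and Presutti
\cite{BCCP} identified $\delta=1$ as the threshold for phase coexistence at low
temperature. The long-range model was treated by Affonso, Bissacot, Endo and Handa
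\cite{ABEH}, who built a multidimensional version of the contours of Fr\"ohlich and
Spencer \cite{FS}. Their result is the main theorem of Affonso's thesis
\cite[Introduction and Theorem 2.2.1]{Aff}. We prove it in the following form, in
which the constants are explicit.

\begin{theorem*}
Let $d\ge2$, $\alpha>d$ and $J,h^*,\delta>0$, and put
\[
\beta_c=\frac{2\log(50d)}{J},\qquad h_c=\frac{J}{24\,(2d)^\alpha}.
\]
The Ising model with the couplings and field \eqref{model} has a phase transition at
every $\beta>\beta_c$ in each of these cases:
\begin{itemize}
\item $d<\alpha<d+1$, and either $\delta>\alpha-d$, or $\delta=\alpha-d$ and $h^*\le h_c$;
\item $\alpha\ge d+1$, and either $\delta>1$, or $\delta=1$ and $h^*\le h_c$.
\end{itemize}
\end{theorem*}

The contours of \cite{ABEH} were streamlined by Affonso, Bissacot and Maia \cite{ABM}.
The simplest earlier proof of the Theorem that we know is due to Affonso, Bissacot,
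Faria and Welsch \cite[Theorem 1.3]{ABFW}; it also covers Potts models, and takes its
contours and their entropy bound from \cite{ABM}. The same contours underlie the
recent work \cite{EWZZ} on competing interactions. All these arguments have three
stages: defects are grouped into well-separated, possibly disconnected contours; these
are counted by covering them on many scales; and the separation is used to bound
their mutual interaction. We replace all three stages by
Proposition~\ref{peierls}, whose proof takes less than a page.

\paragraph{Section \ref{sec:model}} fixes the notation.
\paragraph{Section \ref{sec:contours}} proves the two classical facts about contours
and describes the idea of the argument and its sources.
\paragraph{Section \ref{sec:pt}} compares the field with the surface energy, proves the
Peierls bound and deduces the Theorem.
\paragraph{Section \ref{sec:end}} records an extension and a question.

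\section{The Ising model and its Gibbs measures}\label{sec:model}

Throughout, $d\ge2$, $|x|$ is the $\ell^1$-norm, and $W\Subset\Z^d$ means that $W$ is a
finite subset. A \emph{cube} is a set $[-k,k]^d\cap\Z^d$. Its complement is connected,
since $d\ge 2$. The couplings and the field are
\begin{equation}\label{model}
J_{xy}=\frac{J}{|x-y|^{\alpha}}\quad(x\neq y),\qquad
h_x=\frac{h^*}{|x|^{\delta}}\quad(x\ne0),\qquad h_0=h^*.
\end{equation}

For $\Lambda\Subset\Z^d$ and $\omega\in\{-1,+1\}^{\Z^d}$, let $\Omega^\omega_\Lambda$ be
the set of configurations equal to $\omega$ outside $\Lambda$. Given any field
$g=(g_x)_{x\in\Z^d}$, the finite volume Gibbs measure $\mu^\omega_{\beta,g,\Lambda}$ is
the probability measure on $\Omega^\omega_\Lambda$ proportional to $e^{-\beta H}$, where
\[
H(\sigma)=-\sum_{\{x,y\}\cap\Lambda\ne\emptyset}J_{xy}\sigma_x\sigma_y
-\sum_{x\in\Lambda}g_x\sigma_x .
\]
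We write $\omega=\pm$ for the two constant boundary conditions. The set
$\mathscr G_\beta$ of Gibbs measures is the closed convex hull of the weak limits of
these measures as $\Lambda\uparrow\Z^d$. There is a \emph{phase transition} at $\beta$
if $|\mathscr G_\beta|>1$.

An \emph{edge} is a pair of nearest neighbors. For $W\subset\Z^d$, let $\partial W$ be
the set of edges with exactly one endpoint in $W$. With $\sd$ denoting symmetric
difference,
\begin{equation}\label{linear}
\partial(V\sd W)=\partial V\sd\partial W .
\end{equation}
A finite set with empty boundary is empty, so by \eqref{linear} a finite set is
determined by its boundary. The \emph{surface energy} of $W\Subset\Z^d$ is
\[
F_W=\sum_{x\in W,\ y\notin W}J_{xy},
\qquad\text{and it satisfies}\qquad J|\partial W|\le F_W<\infty .
\]

\section{Contours}\label{sec:contours}

Two edges are \emph{adjacent} if they are sides of a common unit square of $\Z^d$.
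Connectedness of a set of edges refers to this relation.

\begin{definition}
A \textbf{contour} is a nonempty connected set of edges of the form
$\gamma=\partial V$ with $V\Subset\Z^d$. We write $V=V(\gamma)$, and say that $\gamma$
\textbf{surrounds} the points of $V(\gamma)$.
\end{definition}

These are the usual Peierls contours. Lemmas \ref{surround} and \ref{entropy} are
classical, and we prove them only for completeness. See \cite{Tim} for parity
arguments like the next one.

\begin{lemma}\label{surround}
If $x\in D\Subset\Z^d$, then some contour $\gamma\subset\partial D$ surrounds $x$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_m$ be the connected components of $\partial D$. A unit
square has an even number of sides in $\partial D$, all in the same component, so it
has an even number of sides in each $\gamma_i$. Every closed lattice path is a sum of
unit squares modulo $2$, and therefore uses edges of $\gamma_i$ an even number of
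times. Thus the parity of the number of steps in $\gamma_i$ along a path from $0$ to
$y$ depends only on $y$. This parity splits $\Z^d$ into two sets with boundary
$\gamma_i$. It is constant outside a large cube, so one of the two sets is finite, and
$\gamma_i$ is a contour. By \eqref{linear}, $D=V(\gamma_1)\sd\cdots\sd V(\gamma_m)$.
Hence $x\in V(\gamma_i)$ for some $i$.
\end{proof}

\subsection{Discussion: erasing contours in a long-range model}

This subsection is motivation and is not used in the proofs. Suppose the reversed
spins form a hollow cube of side $L$ with walls of fixed thickness. The energy is of
order $L^{d-1}$. Erasing the outer contour leaves a solid cube, whose energy is of
order $L^{2d-\alpha}$ when $\alpha<d+1$. So erasing one contour can raise the energy,
and some contours must be erased together. This insight goes back to \cite{FS}. In
\cite{ABEH,ABFW,ABM} a geometric rule decides which contours belong together.

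We do without such a rule, by estimating all families of contours at once. If erasing
a family fails to lower the energy enough, then a fixed fraction of the coupling
across it is carried by pairs of equal spins. Each such pair reveals one more contour,
surrounding one of its two points. We \emph{average} over the pair with weights
$J_{xy}/F_W$, so its position costs no entropy, however far apart the points are. The
resulting inequality bounds the probability of a family by those of larger families.
We close it by taking a weighted supremum, a device familiar from the
Kirkwood--Salsburg equations \cite[Chapter 4]{Rue} and from the contour equations of
Minlos and Sinai \cite{MS}.

\subsection{Entropy bound}

\begin{lemma}\label{entropy}
At most $(72d^2)^n$ contours with $n$ edges surround a given site $x$. Consequently,
\[
\rho(z):=\sum_{\gamma\text{ surrounds }x}z^{|\gamma|}\le\frac1{32}
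\qquad\text{for }0<z\le(50d)^{-2}.
\]
\end{lemma}

\begin{proof}
Such a contour has an edge on each of the two half-lines leaving $x$ in the directions
$\pm e_1$. These two edges are joined by at most $n-1$ steps between adjacent edges,
and each step changes the first coordinate of the midpoint by at most $1$. So the
contour contains one of the first $n$ edges of the positive half-line. By going around
a spanning tree, we see that it is the range of a walk of $2n-2$ steps from that edge.
An edge is adjacent to fewer than $6d$ others, which leaves at most
$n(6d)^{2n-2}\le(72d^2)^n$ possibilities. Finally, $72d^2z\le1/33$ and
$\sum_{n\ge1}33^{-n}=1/32$.
\end{proof}

\section{Phase Transition}\label{sec:pt}

Put $s=\min\{\alpha-d,1\}$. We call a field $g$ \emph{dominated} if
\begin{equation}\label{dom}
\sum_{x\in W}|g_x|\le\tfrac14F_W\qquad\text{for every }W\Subset\Z^d .
\end{equation}
The idea of comparing the field with the surface energy, after removing it near the
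origin, comes from \cite{BCCP,ABEH}. The next lemma corresponds to
\cite[Lemmas 1.3.3 and 2.2.3]{Aff}. Its proof averages over translations, as in
\cite{CSC}.

\begin{lemma}\label{field}
If $g_0=0$ and $|g_x|\le h_c|x|^{-s}$ for all $x\ne0$, then $g$ is dominated.
\end{lemma}

\begin{proof}
Let $|W|=n\ge1$, and list $W\setminus\{0\}$ by increasing norm. The $k$-th point $x$
satisfies $k\le(2|x|+1)^d\le(3|x|)^d$. Since $s\le1$ and $s/d\le1/2$,
\begin{equation}\label{upper}
\sum_{x\in W}|g_x|\le3h_c\sum_{k=1}^nk^{-s/d}\le6h_c\,n^{1-s/d}
=\tfrac14J(2d)^{-\alpha}n^{1-s/d}.
\end{equation}

Let $N(v)=|\{x\in W:x+v\notin W\}|$, so that $F_W=J\sum_{v\ne0}|v|^{-\alpha}N(v)$. Let
$Q=[-r,r]^d\cap\Z^d$ with $r=\lceil n^{1/d}\rceil$. Then $|Q|\ge2n$, every $v\in Q$ has
$|v|\le2dn^{1/d}$, and
\[
\sum_{v\in Q}N(v)=\sum_{x\in W}|(x+Q)\setminus W|\ge\tfrac12n|Q|\ge n^2 .
\]
This gives $F_W\ge J(2d)^{-\alpha}n^{1-(\alpha-d)/d}$. It also gives some $v\in Q$ with
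$N(v)\ge n/2$. Now $N(u+u')\le N(u)+N(u')$ and $N(\pm e_i)\le|\partial W|$, so
$N(v)\le|v|\,|\partial W|$. Hence $F_W\ge J|\partial W|\ge J(4d)^{-1}n^{1-1/d}$. As
$4d\le(2d)^\alpha$, in both cases $s=\alpha-d$ and $s=1$ we obtain
$F_W\ge J(2d)^{-\alpha}n^{1-s/d}$. With \eqref{upper}, this proves \eqref{dom}.
\end{proof}

For $\sigma\in\Omega^\pm_\Lambda$, let $D(\sigma)\subset\Lambda$ be the set of sites
where $\sigma$ differs from the constant boundary condition. Let
$\partial\sigma=\partial D(\sigma)$; this is the set of edges whose endpoints carry
opposite spins. The following Peierls bound is the heart of the proof.

\begin{proposition}\label{peierls}
Let $g$ be dominated, $\beta>\beta_c$ and $z=e^{-\beta J}$. Let $\Lambda$ be a cube and
$\mu=\mu^\omega_{\beta,g,\Lambda}$ with $\omega=\pm$. Then
\[
\mu(\partial W\subset\partial\sigma)\le2z^{|\partial W|}
\qquad\text{for every }W\Subset\Z^d .
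\]
\end{proposition}

\begin{proof}
Let $E_W=\{\sigma\in\Omega^\omega_\Lambda:\partial W\subset\partial\sigma\}$. If
$E_W\ne\emptyset$, then no edge of $\partial W$ lies inside the infinite connected set
$\Lambda^c$, so the finite set $W$ is contained in $\Lambda$. Therefore
\[
M:=\max_{W\Subset\Z^d}z^{-|\partial W|}\mu(E_W)
\]
is finite and is attained at some $W\subset\Lambda$. Fix this $W$. If it is empty then
$M=1$, so we may assume $F_W>0$. Let $\tau$ be the bijection of $\Omega^\omega_\Lambda$
that flips the spins in $W$, and put
\[
S(\sigma)=\sum_{x\in W,\ y\notin W}J_{xy}\,\mathbf 1_{\{\sigma_x=\sigma_y\}} .
\]

\emph{If $S$ is small, flipping $W$ lowers the energy.} We have
\begin{equation}\label{energy}
H(\sigma)-H(\tau\sigma)=2F_W-4S(\sigma)-2\sum_{x\in W}g_x\sigma_x .
\end{equation}
When $S(\sigma)\le F_W/8$, this is at least $F_W\ge J|\partial W|$ by \eqref{dom}, so
$\mu(\sigma)\le z^{|\partial W|}\mu(\tau\sigma)$. Summing over such $\sigma$ gives
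\begin{equation}\label{small}
\mu(S\le F_W/8)\le z^{|\partial W|}.
\end{equation}

\emph{If $S$ is large, there is one more contour.} Fix $x\in W$ and $y\notin W$, and
let $\sigma\in E_W$ satisfy $\sigma_x=\sigma_y$. Then $\tau\sigma$ has opposite spins at
$x$ and $y$, so one of these sites lies in $D(\tau\sigma)=D(\sigma)\sd W$. By
Lemma~\ref{surround} and \eqref{linear}, that site is surrounded by a contour
\[
\gamma\subset\partial(\tau\sigma)=\partial\sigma\setminus\partial W .
\]
The boundary of $W\sd V(\gamma)$ is the disjoint union of $\partial W$ and $\gamma$, so
$\sigma\in E_{W\sd V(\gamma)}$. The definition of $M$ and Lemma~\ref{entropy} now give
\[
\mu\big(E_W\cap\{\sigma_x=\sigma_y\}\big)
\le\sum_{\substack{\gamma\text{ surrounds }x\text{ or }y\\ \gamma\cap\partial W=\emptyset}}
Mz^{|\partial W|+|\gamma|}
\le2\rho(z)Mz^{|\partial W|}\le\frac M{16}z^{|\partial W|}.
\]
This bound is the same for every pair $x,y$. By Markov's inequality,
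\begin{equation}\label{large}
\mu\big(E_W\cap\{S>F_W/8\}\big)
\le\frac8{F_W}\sum_{x\in W,\ y\notin W}J_{xy}\,\mu\big(E_W\cap\{\sigma_x=\sigma_y\}\big)
\le\frac M2z^{|\partial W|}.
\end{equation}

Adding \eqref{small} and \eqref{large} and dividing by $z^{|\partial W|}$, we get
$M\le1+M/2$. Hence $M\le2$.
\end{proof}

\begin{proof}[Proof of the Theorem]
The hypotheses say that either $\delta>s$, or $\delta=s$ and $h^*\le h_c$. In both
cases $h_x\le h_c|x|^{-s}$ outside some finite set $B$ containing $0$. Let $g$ equal
$0$ on $B$ and $h$ elsewhere. It is dominated, by Lemma~\ref{field}. For
$\beta>\beta_c$ and every cube $\Lambda$, Lemma~\ref{surround},
Proposition~\ref{peierls} and Lemma~\ref{entropy} give
\[
\mu^\pm_{\beta,g,\Lambda}(\sigma_0=\mp1)
\le\sum_{\gamma\text{ surrounds }0}\mu^\pm_{\beta,g,\Lambda}(\gamma\subset\partial\sigma)
\le2\rho(e^{-\beta J})\le\frac1{16}.
\]
By compactness, there is a sequence of cubes $\Lambda\uparrow\Z^d$ along which both
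measures $\mu^\pm_{\beta,g,\Lambda}$ converge weakly. The last bound shows that their
limits $\nu^+$ and $\nu^-$ are different.

It remains to restore the field on $B$. Let
$\varphi(\sigma)=\exp(\beta\sum_{x\in B}h_x\sigma_x)$, a positive function of finitely
many spins. For $\Lambda\supset B$ and continuous $f$, along the same sequence,
\[
\mu^\pm_{\beta,h,\Lambda}(f)
=\frac{\mu^\pm_{\beta,g,\Lambda}(f\varphi)}{\mu^\pm_{\beta,g,\Lambda}(\varphi)}
\longrightarrow\frac{\nu^\pm(f\varphi)}{\nu^\pm(\varphi)}=:\mu^\pm(f).
\]
Thus $\mu^+$ and $\mu^-$ are Gibbs measures for the field $h$. Since
$\nu^\pm(f)=\mu^\pm(f/\varphi)/\mu^\pm(1/\varphi)$ and $\nu^+\ne\nu^-$, we conclude that
$\mu^+\ne\mu^-$.
\end{proof}

\section{Conclusion and Further Research}\label{sec:end}

The power law was used only in Lemma~\ref{field}. Proposition~\ref{peierls} holds,
with the same proof, for any symmetric couplings $J_{xy}\ge0$ that are at least $J$ on
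edges and satisfy $\sup_x\sum_yJ_{xy}<\infty$.

Neither the constant $1/4$ in \eqref{dom} nor the sign of each coupling is essential.
Let the Hamiltonian have real couplings $K_{xy}$ with $|K_{xy}|\le J_{xy}$, keep $F_W$
and $S$ defined through $J_{xy}$, and suppose that for some $\varepsilon>0$
\[
\sum_{x\in W,\ y\notin W}K_{xy}-\sum_{x\in W}|g_x|\ge\varepsilon F_W
\qquad\text{for every }W\Subset\Z^d .
\]
In place of \eqref{energy} we then have
$H(\sigma)-H(\tau\sigma)\ge2\varepsilon F_W-4S(\sigma)$. Splitting at
$S=\varepsilon F_W/4$ and taking $z=e^{-\varepsilon\beta J}$ gives
$M\le1+8\rho(z)M/\varepsilon$. Since $\rho(z)\to0$ as $z\to0$, there is again a phase
transition for large $\beta$. This covers the competing interactions of
\cite[Theorem 2.1]{EWZZ}, whose range of parameters is defined by an inequality of
this form.

The multiscale contours provide something that our argument does not: an energy
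estimate valid in every configuration containing a given external contour. That
estimate is an ingredient of the results on random fields in \cite{ABM,DHM}, where
\eqref{dom} fails. It would be interesting to know whether the averaging in
\eqref{large} can simplify those proofs too.

\end{document}
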